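\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\metric}{\mathrm{g}}
\newcommand{\tmetric}{\mathrm{g}_\intercal}

\begin{document}

\title{A direct proof of the transverse quarter-pinched sphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caramello and Neubauer proved that a complete Riemannian foliation of codimension $q\geq3$ with quarter-pinched transverse curvature lifts, on the universal cover, to the fibers of a submersion onto $\mathbb{S}^q$. We give a short proof by running Klingenberg's injectivity radius argument on the foliation itself. An elementary Morse lemma, valid for non-closed leaves, shows that the lifted foliation has a manifold as its leaf space, and the differentiable sphere theorem identifies this manifold. The proof uses no Molino theory, deformations, orbifolds or Gromov--Hausdorff limits, and it covers the conjectured range $1/4<\sec\leq1$. In an independent final section we also shorten the proof of the transverse diameter sphere theorem.
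\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaves of a Riemannian foliation are, locally, the fibers of Riemannian submersions. The bases of these submersions carry the transverse geometry, but they need not assemble into a manifold, since leaves may have holonomy or fail to be closed. When they do, the foliation is \emph{simple}, and a foliation which becomes simple on a covering space is \emph{developable}. Hebda showed that a complete Riemannian foliation of nonpositive transverse curvature is developable \cite{hebda}. Positive curvature is not enough. An irrational linear flow on $\mathbb{S}^3$ close to the Hopf flow has almost constant transverse curvature, yet most of its leaves are not closed (compare \cite{hebda2}).

For manifolds, the theorem of Berger and Klingenberg, in the differentiable form due to Brendle and Schoen \cite{brendle}, says that completeness, simple connectivity and $1/4<\sec\leq1$ force the manifold to be a sphere. Caramello and Neubauer found a transverse version of it, which shows that examples like the one above do not exist in higher codimension \cite[Theorem C]{cn}. Our purpose is to give a simpler proof of their theorem.

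\begin{thmx}[Theorem \ref{thm:sphere}]\label{thmA}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq3$ on a connected manifold $M$, with $1/4<\sec_\f\leq1$. Then the leaves of its lift $\hat\f$ to the universal covering $\hat M$ are the fibers of a submersion $\hat M\to\mathbb{S}^q$.
\end{thmx}

In \cite{cn} this is proved for $1/4<\sec_\f<1$, and the form above is conjectured. The proof given there uses Molino's structure theory \cite{molino} and a realization theorem of Haefliger and Salem \cite{hs} to pass to a Killing foliation of a compact manifold. That foliation is approximated by closed ones \cite{ct}, whose leaf orbifolds are spheres by Ricci flow on orbifolds \cite{bohm,brendle}. These spheres are shown to converge to the space of leaf closures, and injectivity radius and volume estimates rule out collapse. The recent extension to infinitesimally polar foliations \cite{cs} is obtained by reduction to \cite{cn}.

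We replace all of these steps by one estimate, proved with the first and second variation formulas.

\begin{thmx}[Theorem \ref{thm:return}]\label{thmB}
Under the hypotheses of Theorem \ref{thmA}, if $M$ is simply connected, then no nonconstant horizontal geodesic of length less than $\pi$ has both ends on the same leaf.
\end{thmx}

It follows quickly that the leaf space is a quarter-pinched manifold. Only then do we apply the differentiable sphere theorem. Some appeal to it is unavoidable, since it is the case of Theorem \ref{thmA} in which the leaves are points.

The plan of the proof of Theorem \ref{thmB} is Klingenberg's \cite{klingenberg} (see also \cite[Chapter 13]{docarmo}). By the upper curvature bound, a short geodesic returning to its leaf cannot be contracted through paths shorter than $2\pi$ (Lemma \ref{lem:long}). By the lower bound, long geodesics have index at least two (Lemma \ref{lem:index}), so any contraction can be pushed below length $2\pi$. The Jacobi field and index computations for horizontal geodesics go back to O'Neill \cite{oneill} and Hebda \cite{hebda}, and the space of broken geodesics is taken from Milnor \cite[\S16]{milnor}.

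The obstacle to this plan is that the leaf need not be closed, so the energy of paths ending on it need not be proper. We therefore treat all leaves at once. The space of paths with a \emph{free} end is foliated, the energy is proper on it, and this suffices for the Morse theory we need (Lemma \ref{lem:morse}). We know no reference for that lemma, but its level-by-level proof follows a familiar pattern, that of the non-characteristic deformation lemma \cite[Proposition 2.7.2]{ks}.

Sections \ref{sec:prelim}--\ref{sec:sphere} contain the complete proof of Theorem \ref{thmA}. Section \ref{sec:diam} is independent of them and concerns the other two results of \cite{cn}. There we keep the strategy and the external inputs of that paper, and only shorten the comparison of metrics.

\section{Preliminaries}\label{sec:prelim}

A path in a foliated manifold is \emph{leafwise} if it is locally contained in plaques. Any path whose image lies in one leaf is leafwise. A point is \emph{leafwise critical} for a smooth function if it is critical for the restriction of the function to the leaf through it. Its \emph{index} is the index of the Hessian of that restriction, which is allowed to be degenerate.

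Throughout, $\f$ is a Riemannian foliation of codimension $q$ on a connected manifold $M$. We assume that $\f$ is \emph{complete}, that is, its transverse metric $\tmetric$ is induced by a complete bundle-like metric $\metric$, which we fix. Vectors in $H:=(T\f)^\perp$, and paths tangent to $H$, are \emph{horizontal}. The \emph{energy} of a path $c\colon[0,1]\to M$ is $\en(c):=\int_0^1|c'|^2$.

Each point has a neighborhood $U$ with a Riemannian submersion $\rho\colon U\to T$ whose fibers are the plaques. These \emph{local quotients} $T$ are related by local isometries, and $\sec_\f$ denotes their sectional curvature. Their Levi-Civita connections define a covariant derivative for horizontal fields along paths, and a curvature tensor $R$ on $H$. A geodesic which is horizontal at one point is horizontal everywhere, and a horizontal path is a geodesic exactly when its local projections are geodesics \cite{reinhart}, \cite[Proposition 3.5]{molino}.

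Beyond textbook Riemannian geometry, the proof of Theorem \ref{thmA} uses only the following result.

\begin{theorem}[\cite{hamilton} for $q=3$, \cite{brendle} for $q\geq4$]\label{thm:bs}
A compact, simply connected Riemannian manifold of dimension $q\geq3$ with $1/4<\sec\leq1$ is diffeomorphic to $\mathbb{S}^q$.
\end{theorem}

\section{Lifts and horizontal geodesics}\label{sec:lifts}

In this section we assume only that $\sec_\f\leq1$. Consider the disc bundle $D:=\{v\in H : |v|<\pi\}$ over $M$.

\begin{lemma}\label{lem:transverse}
For each $x\in M$, the map $\exp\colon D_x\to M$ is transverse to $\f$.
\end{lemma}

\begin{proof}
Let $v\in D_x$ and $0\neq w\in H_x$. The geodesics $\gamma_s(t)=\exp(t(v+sw))$ are horizontal, so they project locally to geodesics. Hence the horizontal part $J$ of their variation field solves $J''+R(J,\gamma_0')\gamma_0'=0$, with $J(0)=0$ and $J'(0)=w$. Where $J\neq0$ we get $|J|''+|v|^2|J|\geq0$. Since $|v|<\pi$, Sturm comparison gives $J(1)\neq0$. Thus $w\mapsto J(1)$ is an isomorphism onto $H_{\exp v}$.
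\end{proof}

It follows that $(d\exp)^{-1}(T\f)$ is a distribution on $D$ complementary to the fibers, that is, a nonlinear connection. We call its parallel fields lifts. Explicitly, a \emph{lift} of a piecewise smooth path $c$ is a piecewise smooth field $V$ along $c$, with values in $D$, such that the path $\exp V$ is leafwise. Lifts solve an ordinary differential equation. They are therefore determined by their initial values, depend smoothly on parameters, and can be continued as long as $|V|$ stays bounded away from $\pi$.

Apply the first variation formula to the geodesics $u\mapsto\exp(uV(t))$, of energy $|V(t)|^2$. They are horizontal and their ends move within a leaf, so the term at $u=1$ vanishes and
\begin{equation}\label{eq:gauss}
\frac12\frac{d}{dt}|V|^2=-\langle V,c'\rangle .
\end{equation}
Hence $|V|$ changes no faster than the arc length of $c$, and it is constant when $c$ is leafwise. We can now prove a transverse form of Klingenberg's long homotopy lemma.

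\begin{lemma}\label{lem:long}
Let $c_s\colon[0,1]\to M$, $s\in[0,1]$, be a smooth family of piecewise smooth paths with common break points, all starting at $p$ and of length at most $\ell<2\pi$. Suppose that $c_0$ is constant and that $s\mapsto c_s(1)$ is leafwise. If $c_1$ is a horizontal geodesic of length less than $\pi$, then $c_1$ is constant.
\end{lemma}

\begin{proof}
Let $V_s$ be the maximal lift of $c_s$ with $V_s(0)=0$. Let $S$ be the set of those $s$ for which $V_s$ is defined on $[0,1]$ and $V_s(1)=0$. Clearly $0\in S$.

The set $S$ is closed. Indeed, for $s\in S$, applying \eqref{eq:gauss} from both ends gives $|V_s|\leq\ell/2<\pi$. If $s$ is a limit of points of $S$, the same bound holds wherever $V_s$ is defined. So $V_s$ is defined on $[0,1]$, and $V_s(1)=0$ by continuity.

The set $S$ is also open. For $s$ near $s_0\in S$, the lift $V_s$ is defined on $[0,1]$ and $\exp V_s(1)$ lies on the leaf of $p$. Thus $s\mapsto V_s(1)$ is a lift of the leafwise path $s\mapsto c_s(1)$. Its norm is therefore constant, hence zero.

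So $1\in S$. But $V_1(t)=-t\,c_1'(t)$, because this field takes values in $D$ and exponentiates to $p$. Therefore $c_1'(1)=0$.
\end{proof}

The next lemma reduces developability to the absence of such geodesics.

\begin{lemma}\label{lem:simple}
Suppose that no nonconstant horizontal geodesic of length less than $\pi$ has both ends on the same leaf. Then $M/\f$ is a complete Riemannian manifold and $M\to M/\f$ is a Riemannian submersion.
\end{lemma}

\begin{proof}
Let $\rho\colon U\to T$ be a local quotient around $x$. Take $\varepsilon<\pi/2$ so small that $B(x,3\varepsilon)\subset U$ and $B(\rho(x),\varepsilon)$ is geodesically convex. If $y,y'\in B(x,\varepsilon)$ lie on the same leaf, join $\rho(y)$ to $\rho(y')$ by a geodesic of length less than $2\varepsilon$. The horizontal geodesic over it starting at $y$ stays in $U$ and ends on the plaque of $y'$, so it is constant. Thus the open set $\rho(B(x,\varepsilon))$ injects into $M/\f$. It follows that the leaves are closed embedded submanifolds and that these injections, which are open maps, form an atlas of $M/\f$. The transition maps are holonomy transformations, hence isometries.

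To see that $M/\f$ is Hausdorff, fix a leaf $L$. The continuous function $\min\{d(\cdot,L),\pi\}$ vanishes exactly on $L$, so it suffices to show that it is constant on leaves. If $d(y,L)<\pi$, a shortest geodesic from $y$ to $L$ is horizontal, which gives $v\in D_y$ with $\exp v\in L$ and $|v|=d(y,L)$. Along a leafwise path from $y$ to $y'$, the lift starting at $v$ has constant norm and so reaches $y'$. Hence $d(y',L)\leq d(y,L)$, and equality follows by symmetry.

Finally, the geodesics of $M/\f$ are projections of horizontal geodesics, so they are defined for all time.
\end{proof}

\section{Leafwise Morse theory and broken geodesics}\label{sec:morse}

We begin with a lemma on arbitrary foliations. The function in it need not be proper on any leaf.

\begin{lemma}\label{lem:morse}
Let $W$ be a foliated manifold, $0<a<b$, and $E\colon W\to[0,b)$ a smooth function such that $\{E\leq t\}$ is compact for all $t<b$. Suppose that every leafwise critical point with $E\geq a$ has index at least $2$. Then any two points of $\{E<a\}$ on the same leaf are joined by a leafwise path in $\{E<a\}$.
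\end{lemma}

\begin{proof}
Write $W_t:=\{E<t\}$ and fix $t\in[a,b)$. By a \emph{box} we mean a product of closed balls in a foliated chart. Call a box \emph{good} if each of its plaques meets $W_t$ in a nonempty path-connected set.

\emph{Step 1: every point $z$ with $E(z)\leq t$ is interior to arbitrarily small good boxes.} This is clear if $E(z)<t$. If $E(z)=t$ and $z$ is not leafwise critical, take $E-t$ as one of the coordinates along the leaves. In the remaining case, choose foliated coordinates $(u,u',y)$ centered at $z$ such that the plaques are given by $y=\text{const}$, $u\in\mathbb{R}^2$, and the Hessian of $E$ in $u$ is negative definite. For a small disc $B$ centered at $0$ we have $E(u,0,0)<t$ for $u\in\partial B$. Hence $E<t$ on $\partial B\times B'\times B''$ for small balls $B'$ and $B''$.

The box $B\times B'\times B''$ is good. Indeed, $E$ is concave along each line in the $u$-plane, so from any point it is nonincreasing in at least one of the two directions. Every point of $W_t$ in the plaque $B\times B'\times\{y\}$ is thus joined, within $W_t$ and that plaque, to the path-connected set $\partial B\times B'\times\{y\}\subset W_t$.

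\emph{Step 2: there is $\varepsilon>0$ such that points of $W_t$ joined leafwise in $W_{t+\varepsilon}$ are joined leafwise in $W_t$.} Fix a Riemannian metric on $W$ and measure distances within the leaves. Cover the compact set $\{E\leq t\}$ by the interiors of finitely many good boxes. There is $\lambda>0$ such that any path of length less than $\lambda$ starting in this set stays in one box. So two points of $W_t$ at leafwise distance less than $\lambda$ lie in one plaque of a good box, and are joined leafwise in $W_t$.

Now cover $\{E\leq t\}$ by the interiors of good boxes whose plaques have diameter less than $\lambda/3$. By compactness they cover $W_{t+\varepsilon}$ for some $\varepsilon>0$, so each point of $W_{t+\varepsilon}$ is at leafwise distance less than $\lambda/3$ from $W_t$. Given a leafwise path in $W_{t+\varepsilon}$ with ends in $W_t$, divide it into arcs of diameter less than $\lambda/3$ and move the interior division points into $W_t$ by less than $\lambda/3$. Consecutive points are now at distance less than $\lambda$, so they are joined leafwise in $W_t$.

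\emph{Step 3.} Let $t$ be the infimum of those $t'\in[a,b)$ for which the two given points are joined leafwise in $W_{t'}$. By Step 2 they are joined by a leafwise path in $W_t$. This path is compact, so it lies in $W_{t'}$ for some $t'<t$. Hence $t=a$.
\end{proof}

We apply the lemma to broken geodesics. Fix $p\in M$ and $b>0$, and choose $N$ so that the injectivity radius of $\metric$ exceeds $\sqrt{b/N}$ on the compact ball $\overline{B}(p,\sqrt b)$. With $x_0:=p$, put
\[
E(x_1,\dots,x_N):=N\sum_{i=1}^N d(x_{i-1},x_i)^2,\qquad W:=\{w\in M^N : E(w)<b\}.
\]
For $w\in W$ all the $x_i$ lie in that ball and $d(x_{i-1},x_i)<\sqrt{b/N}$. So $E$ is smooth on $W$, and $\{E\leq t\}$ is compact for $t<b$. Joining the $x_i$ by minimal segments gives a broken geodesic $c_w$ with $c_w(i/N)=x_i$. It depends smoothly on $w$, and has energy $E(w)$ and length at most $\sqrt{E(w)}$. Conversely, a path $c$ from $p$ with $\en(c)<b$ gives a point $w(c):=(c(1/N),\dots,c(1))$ of $W$, with
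\begin{equation}\label{eq:energy}
E(w(c))\leq\en(c).
\end{equation}
If $c$ is a geodesic, then $c_{w(c)}=c$.

We foliate $W$ by pulling back $\f$ under the submersion $w\mapsto x_N$. By the first variation formula, $w$ is leafwise critical exactly when $c_w$ is an unbroken geodesic ending orthogonally to a leaf, that is, a horizontal geodesic.

\begin{lemma}\label{lem:index}
Suppose that $q\geq3$ and $\sec_\f>1/4$. There is $\ell\in(\pi,2\pi)$, independent of $b$ and $N$, such that every leafwise critical point $w\in W$ with $E(w)\geq\ell^2$ has index at least $2$.
\end{lemma}

\begin{proof}
By compactness, $\sec_\f\geq\delta>1/4$ on $\overline{B}(p,2\pi)$. Choose $\ell\in(\pi,2\pi)$ with $\delta\ell^2>\pi^2$. Let $\gamma:=c_w$ and $\tau:=\ell/\sqrt{E(w)}\leq1$, so that $\gamma|_{[0,\tau]}$ has length $\ell$. Since $q\geq3$, there are parallel orthonormal horizontal fields $P_1,P_2$ along $\gamma$ orthogonal to $\gamma'$. For $s\in\mathbb{R}^2$, put
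\[
Y_s(t):=\sin(\pi t/\tau)\,(s_1P_1+s_2P_2)\quad\text{for }t\leq\tau,\qquad Y_s(t):=0\quad\text{for }t\geq\tau .
\]

Divide $\gamma$ into arcs lying in the domains of local quotients $\rho_j\colon U_j\to T_j$, and consider in each $T_j$ the path $t\mapsto\exp(d\rho_j\,Y_s(t))$. For small $s$, the transition isometries match these paths at the division points. Starting at $p$, we can therefore follow the horizontal paths over them one after another. This gives a smooth family of piecewise smooth horizontal paths $\gamma_s$ with $\gamma_0=\gamma$. Since $Y_s(1)=0$, each $\gamma_s$ ends on the plaque of $\gamma(1)$.

The energy of a horizontal path can be computed in the local quotients. The variation formulas there, in which the terms at the division points cancel, give
\begin{align*}
\en(\gamma_s)&=E(w)+\int_0^\tau\big(|Y_s'|^2-\langle R(Y_s,\gamma')\gamma',Y_s\rangle\big)\,dt+o(|s|^2)\\
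&\leq E(w)-\frac{\delta\ell^2-\pi^2}{2\tau}\,|s|^2+o(|s|^2).
\end{align*}
Now $s\mapsto w(\gamma_s)$ is a smooth map into the leaf of $w$ which sends $0$ to $w$. By \eqref{eq:energy}, its composition with $E$ has negative definite Hessian at $0$. As $w$ is leafwise critical, this Hessian is the pullback of the leafwise Hessian at $w$, whose index is therefore at least $2$.
\end{proof}

\section{Transverse quarter-pinched sphere theorem}\label{sec:sphere}

We can now prove Theorems \ref{thmB} and \ref{thmA}, in that order.

\begin{theorem}\label{thm:return}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq3$ on a simply connected manifold $M$, with $1/4<\sec_\f\leq1$. Then every horizontal geodesic of length less than $\pi$ with both ends on the same leaf is constant.
\end{theorem}

\begin{proof}
Let $\gamma\colon[0,1]\to M$ be such a geodesic, and let $\beta$ be a smooth leafwise path from $p:=\gamma(0)$ to $\gamma(1)$. The paths $t\mapsto\beta(st)$ deform the constant path into $\beta$. Since $M$ is simply connected, there is also a smooth homotopy from $\beta$ to $\gamma$ with fixed ends. Choose $b$ larger than $4\pi^2$ and than the energies of all these paths, and form $W$ as in Section \ref{sec:morse}.

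Applying $c\mapsto w(c)$ to the two deformations shows that $w_0:=(p,\dots,p)$ and $w_1:=w(\gamma)$ lie on the same leaf of $W$. Both have $E<\pi^2<\ell^2$, where $\ell$ is given by Lemma \ref{lem:index}. By Lemma \ref{lem:morse} with $a=\ell^2$, they are joined by a leafwise path $w_s$ in the open set $\{E<\ell^2\}$, and we may take this path smooth. The broken geodesics $c_{w_s}$ have length less than $\ell<2\pi$, so Lemma \ref{lem:long} shows that $\gamma=c_{w_1}$ is constant.
\end{proof}

\begin{theorem}[Transverse quarter-pinched sphere theorem]\label{thm:sphere}
Let $\f$ be a complete Riemannian foliation of codimension $q\geq3$ on a connected manifold $M$, with $1/4<\sec_\f\leq1$. Then the leaves of its lift $\hat\f$ to the universal covering $\hat M$ are the fibers of a submersion $\hat M\to\mathbb{S}^q$.
\end{theorem}

\begin{proof}
The lifted metric is complete and bundle-like for $\hat\f$, with the same transverse curvature bounds. By Theorem \ref{thm:return} and Lemma \ref{lem:simple}, the leaf space $Q:=\hat M/\hat\f$ is a complete Riemannian $q$-manifold and $\hat M\to Q$ is a Riemannian submersion. So $1/4<\sec_Q\leq1$, and $Q$ is compact by the Bonnet--Myers theorem. A smooth loop in $Q$ is covered by a horizontal path in $\hat M$, which can be closed up within a leaf. Hence $Q$ is simply connected, and by Theorem \ref{thm:bs} it is diffeomorphic to $\mathbb{S}^q$.
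\end{proof}

\section{Transverse diameter sphere theorem}\label{sec:diam}

We close with a shorter route to \cite[Theorems A and B]{cn}. Let $\f$ be a Killing foliation of a compact, connected manifold $M$, with structural algebra of dimension $k$, and let $\overline\f$ be the partition into leaf closures. We use three known results.

\begin{enumerate}
\item The leaf closures are equidistant \cite[Chapter 6]{molino}. Thus $d(x,y):=d_\metric(\overline\f(x),\overline\f(y))$ equals $d_\metric(x,\overline\f(y))$, and it induces the metric of $M/\overline\f$.
\item There are foliations $\g_i$ with compact leaves, each contained in a leaf closure of $\f$, and transverse metrics $\mathrm{h}_i$ for them, such that $T\g_i\to T\f$ and $\mathrm{h}_i\to\tmetric$ uniformly. Strict bounds on $\sec_\f$ hold for $\sec_{\g_i}$ when $i$ is large, and $\mathbb{T}^k$ acts on the orbifold $M/\g_i$ with quotient homeomorphic to $M/\overline\f$. This is the deformation theorem of \cite[Theorem B]{ct}, based on \cite{hs}. Its construction depends smoothly on a parameter in a Grassmannian, and we let rational values of the parameter tend to the value giving $\f$.
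\item A compact Alexandrov space of dimension at least $2$, with curvature at least $1$ and diameter greater than $\pi/2$, is homeomorphic to the suspension of a small distance sphere about an endpoint of a diameter \cite[\S13.6]{bgp}, \cite[Theorem 4.5]{perelman}.
\end{enumerate}

Let $d_\intercal$ and $d_i$ be the pseudodistances on $M$ obtained by minimizing $\tmetric$-length and $\mathrm{h}_i$-length. Then $d_i$ induces the metric of $M/\g_i$, and the transverse diameter is $\diam_\intercal(\f):=\sup d_\intercal$.

\begin{lemma}\label{lem:dist}
We have $d_\intercal=d$, and $d_i\to d$ uniformly on $M\times M$.
\end{lemma}

\begin{proof}
For large $i$, the bundle $H$ is complementary to $T\g_i$ and $\metric\leq(1+\varepsilon_i)^2\mathrm{h}_i$ on $H$, where $\varepsilon_i\to0$. The function $f:=d(\cdot,y)$ is $1$-Lipschitz for $\metric$ and constant on leaf closures. Locally, any path can be replaced by one tangent to $H$ with the same projection to a local quotient of $\g_i$. This changes neither its $\mathrm{h}_i$-length nor the values of $f$ along it. Hence $d\leq(1+\varepsilon_i)d_i$, and in the same way $d\leq d_\intercal$.

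Conversely, $d_\intercal\leq d_\metric$ and $d_\intercal$ vanishes along leaves, hence along their closures, so $d_\intercal\leq d$. The $\mathrm{h}_i$-length of a fixed path tends to its $\tmetric$-length, so $\limsup d_i\leq d_\intercal$. Thus $d_i\to d$ pointwise. The convergence is uniform because the $d_i$ are uniformly Lipschitz on the compact manifold $M\times M$.
\end{proof}

\begin{theorem}[{\cite[Theorems A and B]{cn}}]
The orbifolds $M/\g_i$ converge to $M/\overline\f$ in the Gromov--Hausdorff sense. If $\sec_\f>1$ and $\diam_\intercal(\f)>\pi/2$, then for large $i$ there are a finite group $\Gamma<\mathrm{O}(q+1)$, a continuous $\mathbb{T}^k$-action on $\mathbb{S}^q/\Gamma$, and homeomorphisms
\[
M/\g_i\cong\mathbb{S}^q/\Gamma,\qquad M/\overline\f\cong(\mathbb{S}^q/\Gamma)/\mathbb{T}^k .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dist}, the distortion of the surjection $M/\g_i\to M/\overline\f$ tends to zero, which proves the convergence. Under the further hypotheses, for large $i$ the orbifold $M/\g_i$ has curvature greater than $1$ and, by the same lemma, diameter greater than $\pi/2$. Its small distance spheres have the form $\mathbb{S}^{q-1}/\Gamma$, with $\Gamma<\mathrm{O}(q)$ finite. By (3), it is homeomorphic to the suspension of one of them, which is $\mathbb{S}^q/\Gamma$. (If $q=1$, it is a circle or an interval, and the conclusion is immediate.) The torus action is given by (2).
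\end{proof}

\end{document}
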